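\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Cb}{Cb}
\def\X{\mathcal{X}}
\def\R{\mathcal{R}}
\def\U{\mathcal{U}}
\def\anchor{\ooalign{\hss$\mid$\hss\cr\lower.8ex\hbox{$\smile$}}}
\def\ind{\mathrel{\anchor}}
\def\nind{\mathrel{\not\mathrel{\anchor}}}

\begin{document}

\title[Automorphism groups of supersimple structures]{Normal subgroups and simplicity of the automorphism groups of supersimple structures}
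\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the group of strong automorphisms of a countable saturated $\omega$-stable structure or, more generally, of a countable a-saturated supersimple structure. We prove that if $g\in G$ is unbounded on the regular types which are non-orthogonal to $\emptyset$, then every element of $G$ is a product of 32 conjugates of $g$. In the stable case this determines the maximal normal subgroups of $G$. We also prove a rigidity theorem for bounded automorphisms of non-linear types, and use it to pass from topological simplicity to abstract simplicity.
\end{abstract}

\maketitle

\section{Introduction}

Lascar \cite{L} proved that the group of strong automorphisms of a countable saturated almost strongly minimal structure is simple modulo its bounded elements. In this paper we prove the corresponding theorem for all $\omega$-stable theories, and for supersimple theories with a countable a-saturated model. In this generality the group can have many simple quotients, and in the stable case we describe all of them. The only model theory used is the basic theory of forking.

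\subsection{Background}

Lascar's theorem contains the classical simplicity theorems for the infinite symmetric and general linear groups modulo their bounded parts. Macpherson and Tent \cite{MT} carried his method over to free amalgamation classes. Tent and Ziegler \cite{TZ} then showed that, given a stationary independence relation, an automorphism which moves every type over every finite set as far as possible generates the whole group as a normal subgroup. For later work on homogeneous structures see \cite{BSWY,EHKLZ}, and for uncountable fields with operators see \cite{BCHM}.

The closest work to ours is that of Evans, Ghadernezhad and Tent \cite{EGT}. Their general result (\cite{EGT}, Corollary 3.13) assumes an integer-valued dimension function whose independence relation is stationary. It also assumes \emph{monodimensionality}, which says that a single pregeometry spans the structure. They apply their methods to Hrushovski constructions, ruling out bounded automorphisms by calculations with the predimension.

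A general supersimple structure has many unrelated pregeometries, some of them varying in definable families, and forking need not be stationary. Our main theorem says that only the regular types non-orthogonal to $\emptyset$ can prevent an element from generating the group as a normal subgroup.

\subsection{Main results}\label{results}

Throughout, $M$ is a countably infinite structure in a countable language, with supersimple theory. We assume that $M$ is \emph{a-saturated}: it realises every type over the algebraic closure, in $M^{eq}$, of a finite set. All countable saturated $\omega$-stable structures and all $\aleph_0$-categorical supersimple structures are of this kind. We work in $M^{eq}$, let $\X$ be the set of algebraic closures of finite sets, and put
\[G=\Aut(M/\acl(\emptyset)).\]

A \emph{regular orbit over} $B\in\X$ is an orbit $D$ of $\Aut(M/B)$ whose elements have SU-rank $\omega^\alpha$ over $B$, for some ordinal $\alpha$. It is \emph{anchored} if there are $a\in D$ and $c$ with $c\ind B$ and $c\nind_B a$. Up to non-orthogonality, the anchored orbits are the regular types non-orthogonal to $\emptyset$. An element $g\in G$ is \emph{bounded on} $D$ if there is $W\in\X$ such that
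\[\SU(ga/W,a)<\omega^\alpha\quad\text{for all }a\in D.\]
For $\alpha=0$ this says that $ga\in\acl(W,a)$.

\begin{main}\label{A}
If $g\in G$ is unbounded on every anchored orbit, then every element of $G$ is a product of 32 conjugates of $g$.
\end{main}

Let $\R$ be the countable set of anchored orbits, and let $\beta(g)\subseteq\R$ consist of those on which $g$ is bounded. For an ultrafilter $\U$ on $\R$, possibly principal, put $N_\U=\{g\in G:\beta(g)\in\U\}$. Linearity of a regular orbit is recalled in Definition \ref{linear}; in stable theories it is equivalent to local modularity.

\begin{main}\label{B}
Suppose that $M$ is stable, or that no anchored orbit is linear.
\begin{enumerate}
\item Each $N_\U$ is a proper normal subgroup of $G$, and every proper normal subgroup is contained in some $N_\U$.
\item In any simple quotient of $G$, every element is a product of 32 conjugates of any given non-identity element.
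\end{enumerate}
\end{main}

Under these hypotheses, therefore, the condition in Theorem \ref{A} is necessary as well as sufficient, and the maximal normal subgroups of $G$ are the maximal members of the family $(N_\U)$. For example, Lascar's theorem holds for all uncountably categorical theories (Example \ref{uni}).

Recall that $G$ is \emph{topologically simple} if it has no proper non-trivial normal subgroup which is closed under pointwise convergence. Let $Q$ be the normal subgroup of those $g\in G$ which commute with $\Aut(M/E)$ for some $E\in\X$. The graph of such a $g$ is a union of complete types over $E$, so these are essentially the definable automorphisms.

\begin{main}\label{C}
Suppose $G$ is topologically simple.
\begin{enumerate}
\item If $M$ is stable, then $G$ has a largest proper normal subgroup.
\item If no anchored orbit is linear, then $Q$ is the largest proper normal subgroup of $G$. In particular, $G/Q$ is simple.
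\item If no anchored orbit is linear and $M$ has finite Morley rank, then $G$ is simple.
\end{enumerate}
\end{main}

The symmetric group shows that linear orbits must be excluded in (2) and (3).

The element $g$ in Theorem \ref{A} may fix many infinite definable sets pointwise, so the argument of \cite{TZ} does not apply to it. The main step (Proposition \ref{shift}) finds a product of four conjugates of $g$ which shifts an independent family dominating $M$. Such an element moves every type maximally. We then adapt the argument of \cite{TZ}, using the independence theorem in place of stationarity. This occupies Sections 2 and 3. Section 4 shows that a form of monodimensionality is automatic for non-linear orbits, and proves Theorem \ref{B}. Theorem \ref{C} is proved in Section 5.

\subsection{Notation}

Elements and sets lie in $M^{eq}$, and $\ind$ is forking independence. A \emph{tuple} is a finite tuple or an enumeration of a member of $\X$. A list such as $ABc$ or $A,gA$ stands for the algebraic closure of the union. We write $G_A$ for the pointwise stabiliser of $A$ and $\orb(a/A)$ for the $G_A$-orbit of $a$. Also $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$.

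\section{Independence and regular orbits}

By a-saturation and back-and-forth, every elementary map between members of $\X$ extends to an automorphism of $M$. So orbits over $A\in\X$ correspond to complete types over $A$. For an ordinal $\alpha$, put
\[\cl_\alpha(X)=\{y:\SU(y/X)<\omega^\alpha\}.\]
If $\SU(y/X)<\omega^{\alpha+1}$, let $d_\alpha(y/X)$ be the coefficient of $\omega^\alpha$ in this rank. When a regular orbit of rank $\omega^\alpha$ is under discussion, we write just $\cl$ and $d$.

We use the following standard facts. They can be found in Chapters 2, 3 and 5 of \cite{W}, bearing in mind that supersimple theories eliminate hyperimaginaries \cite{BPW}. Here $A\in\X$.

\begin{enumerate}
\item[(F1)] (Existence) For every tuple $a$ and $B\in\X$ there is $a'\in\orb(a/A)$ with $a'\ind_AB$.
\item[(F2)] (Amalgamation) Suppose $B_1,\dots,B_n\in\X$ are independent over $A$, the tuples $b_i$ lie in one $G_A$-orbit, and $b_i\ind_AB_i$. Then there is $b\in\bigcap_i\orb(b_i/AB_i)$ with $b\ind_AB_1\dots B_n$.
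\item[(F3)] (Canonical bases) The canonical base $\Cb(a/X)$ of a strong type is interalgebraic with a single element, and is algebraic over finitely many terms of a Morley sequence in that type.
\item[(F4)] (Finite weight) For each $c$ there is $w<\omega$ with the following property. If $E\supseteq A$ and $c\ind_AE$, then $c$ forks over $E$ with at most $w$ members of any $E$-independent family.
\item[(F5)] The operator $\cl_\alpha$ is a finitary closure operation. If $Y\ind_XZ$, then $\cl_\alpha(XY)\cap\cl_\alpha(XZ)=\cl_\alpha(X)$. Where $d_\alpha$ is defined,
\[d_\alpha(yz/X)=d_\alpha(y/Xz)+d_\alpha(z/X),\qquad \SU(y/\cl_\alpha(X))=\omega^\alpha\cdot d_\alpha(y/X).\]
\item[(F6)] For each $a$ there are $E\supseteq A$ in $\X$ with $a\ind_AE$, and $E$-independent elements $b_1,\dots,b_n$ of regular orbits over $E$, such that $z\ind_Ea\Leftrightarrow z\ind_Eb_1\dots b_n$ for all $z$.
\end{enumerate}

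The last equation in (F5) holds because a type whose rank has lowest term $\omega^\gamma k$ has a non-algebraic quotient of rank below $\omega^{\gamma+1}$. Fact (F6) is the decomposition of a type into regular types up to domination, with each regular type replaced by a non-orthogonal one whose rank is a power of $\omega$.

If $D=\orb(a/B)$ is regular, $B\subseteq E\in\X$ and $a\ind_BE$, we call $\orb(a/E)$ a \emph{generic suborbit} of $D$. A generic suborbit of an anchored orbit is anchored: choose the witness $c$ independent from $E$ over $Ba$.

\begin{definition}
As in \cite{TZ}, say that $g\in G$ \emph{moves $a$ maximally over} $A\in\X$ if
\[a\ind_A gA,ga\qquad\text{and}\qquad ga\ind_{gA}A,a.\]
We call $g$ \emph{free} if, for all $a$ and $A$, it moves some element of $\orb(a/A)$ maximally over $A$. It is \emph{generically free} if this holds whenever $a\ind A$. It is \emph{mixing} if for each $A\in\X$ there is $n>0$ with $g^nA\ind A$.
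\end{definition}

Freeness and generic freeness pass to conjugates and inverses. Transitivity of forking gives the following two rules.
\begin{enumerate}
\item[(M1)] If $A\subseteq E$, $a\ind_AE$ and $g$ moves $a$ maximally over $E$, then it does so over $A$.
\item[(M2)] If $g$ moves $a$ maximally over $A$ and $b$ maximally over $Aa$, then it moves $ab$ maximally over $A$.
\end{enumerate}

\begin{proposition}\label{unb}
\begin{enumerate}
\item If $g$ is unbounded on every regular orbit, then $g$ is free.
\item An element $g$ is generically free if and only if it is unbounded on every anchored orbit.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D$ be a regular orbit over $B$ and put $W=\acl(B,gB)$. If $b\in D$ is not moved maximally over $B$, then either $b\in\cl(W)$, whence $ga\in\cl(gW)$ for $a=b$, or $gb\in\cl(W,b)$. So if $g$ is unbounded on $D$, it moves some element of $D$ maximally over $B$.

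Now let $a,A$ be given, and take $E$ and $b=b_1\dots b_n$ from (F6). Each $b_i$ forks with $a$ over $E$. So if $a\ind A$, the orbits $\orb(b_i/Eb_{<i})$ and their translates are anchored. Under either unboundedness hypothesis, we may therefore apply elements of $G_{Eb_{<i}}$ to $ab$, for $i=1,\dots,n$ in turn, so that $g$ moves $b_i$ maximally over $Eb_{<i}$. By (M2), $g$ moves $b$ maximally over $E$. From (F6) we get $a\ind_EgE,gb$, and hence $gb\ind_{gE}E,a$. The translate of (F6) by $g$ gives $ga\ind_{gE}E,a$. Together with $a\ind_EgE$, this shows that $g$ moves $a$ maximally over $E$, and so over $A$. This proves (1) and one direction of (2).

Conversely, suppose $g$ is generically free and is bounded, with parameters $W\supseteq B$, on an orbit $\orb(a/B)$ anchored by $c$. Put $E=\acl(W,g^{-1}W)$. We may assume that $ca\ind_BE$, and then that $g$ moves $c$ maximally over $E$. As $a\in\cl(Bc)$ and $W\subseteq gE$, we have
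\[ga\in\cl(gE,gc)\cap\cl(gE,c)=\cl(gE).\]
This contradicts $a\notin\cl(E)$.
\end{proof}

Generic freeness is much weaker than freeness. For an equivalence relation with infinitely many classes, all infinite, it says only that $g$ moves infinitely many classes. Mixing closes the gap.

\begin{proposition}\label{mix}
A generically free, mixing element of $G$ is free.
\end{proposition}

\begin{proof}
By Proposition \ref{unb}, it suffices to show that if a mixing element $g$ is bounded on a regular orbit $D$ over $B$, then $D$ has an anchored generic suborbit. After passing to a generic suborbit, we may assume that $ga\in\cl(Ba)$ for all $a\in D$.

Choose $n>0$ such that $B'=g^nB$ is independent from $B$, and put $E=\acl(B,gB,\dots,g^nB)$. Take $a\in D$ with $a\ind_BE,g^{-n}E$, and let $a'=g^na$. Then $a'\ind_{B'}E$. As $g^{i+1}a\in\cl(g^iB,g^ia)$ for all $i$, we have $a'\in\cl(Ea)$. So $a\nind_Ea'$.

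Let $(a_ia_i')_{i<\omega}$ be a Morley sequence in the type of $aa'$ over $E$. Suppose that $(a_i)_i\ind_{BB'}(a_i')_i$. Then the $a_i$ and $a_i'$ together form an independent family over $BB'$, so each pair $a_ia_i'$ forks with $E$ over $BB'$. This contradicts (F4). Hence for some $m$ the tuple $c=B'a_0'\dots a_m'$ forks with $Ba_0\dots a_m$, although $c\ind B$. If $j$ is least with $c\nind Ba_0\dots a_j$, then $\orb(a_j/Ba_{<j})$ is anchored.
\end{proof}

We say that $X$ \emph{dominates} $Y$ if $z\ind X$ implies $z\ind Y$ for all $z$. Note that independence here is over $\emptyset$.

\begin{lemma}\label{dom}
For all $A,B\in\X$ there is $c\ind A$ such that $Ac$ dominates $ABc$.
\end{lemma}

\begin{proof}
Choose $c\ind A$ with $\SU(B/Ac)$ minimal. If $z\ind Ac$, then $cz\ind A$. So $B\ind_{Ac}z$ by minimality, and $z\ind ABc$.
\end{proof}

\section{Products of conjugates}

\subsection{Chains}

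Fix $g\in G$. A \emph{chain of length $n$} consists of $h_1,\dots,h_n\in G$ and $X_0,\dots,X_n\in\X$ such that $g_i=g^{h_i}$ maps $X_{i-1}$ onto $X_i$. Its \emph{product} is $g_n\cdots g_1$. Another chain $(h_i',X_i')$ \emph{refines} it if $X_i\subseteq X_i'$ and $h_i'$ agrees with $h_i$ on $X_{i-1}X_i$, for all $i$. In that case $g^{h_i'}$ agrees with $g_i$ on $X_{i-1}$. The chain is \emph{Markov} if
\[X_0\dots X_{i-1}\ind_{X_i}X_{i+1}\dots X_n\qquad(0<i<n).\]
It \emph{covers} an element $m$ if $m$ lies in every $X_i$ and in every $h_iX_i$.

Suppose we have a sequence of successive refinements in which every element of $M^{eq}$ is eventually covered. Then the $h_i$ converge to elements of $G$. The limiting product agrees with the product at each stage on the set $X_0$ of that stage.

The next two lemmas and Proposition \ref{connect} follow the pattern of (\cite{TZ}, Section 3).

\begin{lemma}\label{markov}
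Given a chain and an element $m$, there is $Y\in\X$ such that every $X_0'\supseteq Y$ in $\X$ is the first term of a Markov refinement covering $m$. The same holds for last terms.
\end{lemma}

\begin{proof}
Let $W\in\X$ contain $m$, all $h_i^{-1}m$ and all $X_i$. If $X_0'$ is large enough, then it and all the sets $X_i'=g_i\cdots g_1X_0'$ contain $W$. For $i=1,\dots,n-1$ in turn, choose $u\in G_{X_i'}$ with
\[u^{-1}X_{i+1}'\ind_{X_i'}X_0'\dots X_{i-1}',\]
and replace $h_j,X_j'$ by $h_ju,u^{-1}X_j'$ for all $j>i$. As $u$ fixes $W$, we still have a refinement covering $m$. At the end, transitivity shows that it is Markov. For last terms, reverse the chain and use $g^{-1}$.
\end{proof}

If $k\in G$ maps $X\in\X$ onto $Y$, we call the elements $k^u$ with $u\in G_{XY}$ the \emph{variants} of $k$. Replacing some $g_i$ in a chain by a variant gives a refinement.

\begin{lemma}\label{link}
Suppose $kX=Y$, $x$ is a tuple and $W\in\X$.
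\begin{enumerate}
\item Every element of $\orb(kx/XYx)$ is the image of $x$ under a variant of $k$.
\item If $k$ is free, it has a variant $k'$ with $k'x\ind_{XY}Wx$. If also $x\ind_XY$, we can arrange that $k'x\ind_YXWx$.
\item If $k$ is generically free and $x\ind XY$, it has a variant $k'$ with $k'x\ind W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $k^ux=u^{-1}kx$ if $u\in G_{XYx}$.

In (2) and (3), choose $u\in G_{XY}$ such that $k$ moves $ux$ maximally over $XY$. Put $y=k^ux$ and $Z=k^u(XY)$, so that $Z\supseteq Y$. Then $x\ind_{XY}Zy$ and $y\ind_ZXYx$. The first of these gives $y\ind_{XY}x$. If $x\ind_XY$, then $y\ind_YZ$, so the second gives $y\ind_YXx$. If $x\ind XY$, then also $y\ind Y$, so $y\ind XYx$. In each case we finish by using (1) and Existence to make $y$ independent from $W$ over $XYx$.
\end{proof}

\subsection{Free elements}

\begin{proposition}\label{connect}
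Suppose $g$ is free and we are given a Markov chain of length 4 whose product agrees with $f\in G$ on $X_0$. For every $X_0'\supseteq X_0$ in $\X$, there is a refinement with first term $X_0'$ whose product agrees with $f$ on $X_0'$.
\end{proposition}

\begin{proof}
Let $x_0$ enumerate $X_0'$ and put $x_4=fx_0$. By Lemma \ref{link}(2), we may replace $g_1$ and then $g_4$ by variants so that $x_1=g_1x_0$ and $x_3=g_4^{-1}x_4$ satisfy
\[x_1\ind_{X_0X_1}X_2X_3X_4,\qquad x_3\ind_{X_3X_4}X_0X_1X_2x_1.\]
As the chain is Markov, it follows that
\[x_1\ind_{X_1}X_2,\qquad x_3\ind_{X_3}X_2,\qquad x_1\ind_{X_2}x_3.\]
By Lemma \ref{link}(2) again, we may assume that $y=g_2x_1$ and $z=g_3^{-1}x_3$ satisfy $y\ind_{X_2}x_1$ and $z\ind_{X_2}x_3$.

The tuples $y,z$ are the images of $x_0$ under two elements of $G$ which agree on $X_0$ and map it onto $X_2$. So they lie in the same $G_{X_2}$-orbit. By Amalgamation there is
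\[x_2\in\orb(y/X_2x_1)\cap\orb(z/X_2x_3).\]
Lemma \ref{link}(1) gives variants of $g_2$ and $g_3$ taking $x_1$ to $x_2$ and $x_2$ to $x_3$. Let $X_i'$ be the set enumerated by $x_i$.
\end{proof}

\begin{theorem}\label{eight}
If $g$ is free, then every $f\in G$ is a product of 8 conjugates of $g$.
\end{theorem}

\begin{proof}
We refine two chains, with terms $X_0,\dots,X_4$ and $X_4,\dots,X_8$ and products $\pi$ and $\rho$, maintaining that $\rho\pi$ agrees with $f$ on $X_0$. Initially all terms are $\acl(\emptyset)$, so both chains are Markov. Let $m$ run through $M^{eq}$, and for each $m$ perform the following two steps.

Suppose the second chain is Markov. Refine the first to a Markov chain covering $m$, with product $\pi'$ and last term $X_4'$. By Proposition \ref{connect}, refine the second so that it begins with $X_4'$ and its product agrees with $f\pi'^{-1}$ there.

Now the first chain is Markov. Refine the second to a Markov chain covering $m$, with product $\rho''$ and last term $X_8''$. By Proposition \ref{connect}, refine the first so that it begins with $f^{-1}X_8''$ and its product agrees with $\rho''^{-1}f$ there.

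In the limit, $\rho\pi=f$.
\end{proof}

\subsection{Constructing a mixing element}

\begin{lemma}\label{fresh}
Suppose $g$ is generically free and we are given a Markov chain of length 2. If $c\ind X_0$ and $W\in\X$, then we can replace $g_1,g_2$ by variants so that $g_2g_1c\ind W$.
\end{lemma}

\begin{proof}
By Lemma \ref{dom} there is $e\ind X_1$ such that $X_1e$ dominates $X_1X_2$. We may take $e\ind_{X_1X_2}X_0$. Since $X_0\ind_{X_1}X_2$, it follows that $e\ind X_0X_1$.

By Lemma \ref{link}(3) for $g_1^{-1}$, we may assume that $g_1^{-1}e\ind X_0c$. Then $c\ind X_0,g_1^{-1}e$. Applying $g_1$ gives $g_1c\ind X_1e$, and hence $g_1c\ind X_1X_2$. Now apply Lemma \ref{link}(3) to $g_2$.
\end{proof}

\begin{proposition}\label{shift}
If $g$ is generically free, then some product of 4 conjugates of $g$ is generically free and mixing.
\end{proposition}

\begin{proof}
We successively refine a chain of length 4, with product $\pi$. Its two \emph{halves} have terms $X_0,X_1,X_2$ and $X_2,X_3,X_4$. At each stage we also have a finite independent family $(c_j:j\in J)$, subsets $J_0,J_4$ with union $J$, and a bijection $\sigma:J_0\to J_4$ without cycles, such that:
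\begin{enumerate}
\item[(i)] the tuple $c_{J_0}=(c_j:j\in J_0)$ lies in $X_0$ and dominates it;
\item[(ii)] $\pi c_j=c_{\sigma j}$ for $j\in J_0$.
\end{enumerate}
Initially $J=\emptyset$ and all $X_i$ are $\acl(\emptyset)$. List the pairs $(a,A)$ with $A\in\X$ and $a$ an element independent from $A$, each pair occurring infinitely often.

\smallskip
\emph{Forward step.} Suppose the second half is Markov and an element $m$ is given. Apply Lemma \ref{markov} to the first half to obtain $Y$, which we may take to contain $X_0X_4$. By Lemma \ref{dom}, choose $c\ind c_J$ such that $c_Jc$ dominates $Yc$. Let $(a,A)$ be the next pair in the list. If $A\subseteq X_0$, choose $a'\in\orb(a/A)$ with $a'\ind Yc$; otherwise let $a'$ be empty. Take a new index $*$ and put
\[X_0'=Yca',\qquad c_*=ca',\qquad J_0'=J\cup\{*\}.\]
The family $(c_j:j\in J_0')$ is independent. It dominates $X_0'$: if $z\ind c_Jca'$, then $za'\ind c_Jc$, so $za'\ind Yc$, and so $z\ind Yca'$.

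Refine the first half to a Markov chain $X_0',X_1',X_2'$ covering $m$. The tuple $e=(c_j:j\in J_0'\setminus J_0)$ is independent from $c_{J_0}$, hence from $X_0$. So its image under the product of the first half is independent from $X_2$. By Lemma \ref{fresh} for the second half, we can replace $g_3,g_4$ by variants so that the new product $\pi'$ satisfies
\[\pi'e\ind X_0'.\]
Let $X_3',X_4'$ be the successive images of $X_2'$. Add the coordinates of $\pi'e$ to the family, with new indices, and extend $\sigma$ to $J_0'$ accordingly. The family remains independent, no cycle is created, and (i) and (ii) hold.

If $A\subseteq X_0$, then $A$ and $\pi'A$ lie in $Y$. So $\pi'$ moves $a'$ maximally over $A$, as does every later product.

\smallskip
\emph{Backward step.} The first half is now Markov. Perform the same step on the reversed chain, using $g^{-1}$ and $\sigma^{-1}$, with $a'$ empty. This makes the second half Markov and covers $m$ there.

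\smallskip
Alternate these steps as $m$ runs through $M^{eq}$, and let $k$ be the limiting product. By construction, $k$ is generically free. In the limit $\sigma$ is a permutation without finite cycles. Any $A\in\X$ lies in $X_0$ at some stage, so it is dominated by $c_I$ for a finite set $I$. For large $n$ we have $\sigma^nI\cap I=\emptyset$. Then $k^nc_I\ind c_I$, and two applications of domination give $k^nA\ind A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{unb}, $g$ is generically free. By Propositions \ref{shift} and \ref{mix}, some product of 4 conjugates of $g$ is free. Apply Theorem \ref{eight} to this product.
\end{proof}

\section{Bounded automorphisms}

In this section $D$ is a regular orbit over $B$. For sets $S,T$, write $S\preceq T$ if $S\subseteq\cl(ET)$ for some $E\in\X$. Write $S\sim T$ if $S\preceq T\preceq S$. This is a $G$-invariant equivalence relation.

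\subsection{Non-linear orbits}

\begin{definition}\label{linear}
A \emph{plane curve} in $D$ is a triple $(a,b,c)$ with $a,b\in D$ and $d(ab/Bc)=1$, such that $c$ is interalgebraic with $\Cb(ab/\cl(Bc))$. The orbit $D$ is \emph{linear} if $d(c/B)\le1$ for every plane curve.
\end{definition}

Here $d(c/B)$ is defined because $c\in\acl(D)$, by (F3). By (F5), if $X\subseteq Y$ and $d(p/X)=d(p/Y)$, then $p$ has the same canonical base over $\cl(X)$ as over $\cl(Y)$.

Suppose $(a,b,c)$ is a plane curve with $d(c/B)\ge2$. Then $a\notin\cl(Bc)$, since otherwise the preceding remark gives $c\in\cl(Ba)$. By additivity, $d(c/Bab)\ge1$. Moreover,
\begin{equation}\label{meet}
c'\in\orb(c/Bab)\ \text{ and }\ c'\notin\cl(Bc)\quad\Longrightarrow\quad a,b\in\cl(Bcc').
\end{equation}
Indeed, otherwise both $c$ and $c'$ would be interalgebraic with $\Cb(ab/\cl(Bcc'))$.

The next result takes the place of monodimensionality.

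\begin{proposition}\label{span}
Suppose $D$ is not linear and $D'$ is a generic suborbit of $D$ over $E$. For all $a\in D$ and $Z\in\X$, there is a finite tuple $y$ from $D'$ with $a\in\cl(By)$ and $y\ind_{Ba}Z$.
\end{proposition}

\begin{proof}
Take a plane curve $(a,b,c)$ with first coordinate $a$ and $d(c/B)\ge2$. Choose a $B$-independent tuple $e$ from $D$ with $c\in\cl(Be)$ and $e\ind_{Bc}ab$. Then $a$ and the coordinates of $e$ are independent over $B$.

First suppose $a\ind_BE$. Amalgamation, applied to an enumeration of $E$, gives a copy of $E$ over $Ba$ which is independent from $ae$ over $B$, and for which the corresponding copy of $D'$ contains every coordinate of $e$. So after applying an element of $G_{Ba}$ to $bce$, we may assume that $e$ is a tuple from $D'$ and $ae\ind_BE$. By Existence we may also assume that $abce\ind_BE$.

Take $c'e'\in\orb(ce/Eab)$ independent from $ce$ over $Eab$. Then $d(c'/Bc)\ge d(c/Bab)\ge1$. So $y=ee'$ satisfies $a\in\cl(By)$, by (\ref{meet}). Also $y\ind_{Ba}E$, and by moving $y$ over $Ea$ we get $y\ind_{Ba}Z$. Note that each coordinate of $y$ is independent from $a$ over $B$.

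Now let $a$ be arbitrary. The first case, with $D'=D$, gives a tuple $x$ from $D$ with $a\in\cl(Bx)$, $x\ind_{Ba}EZ$ and each $x_i\ind_Ba$. Thus $x_i\ind_BE$. By the first case again, we can successively choose tuples $y^i$ from $D'$ with $x_i\in\cl(By^i)$ and $y^i\ind_{Bx_i}Zaxy^1\dots y^{i-1}$. Their concatenation is as required.
\end{proof}

\begin{lemma}\label{transfer}
Let $h\in G$ and $W\in\X$, and put $F=\{x:hx\in\cl(Wx)\}$.
\begin{enumerate}
\item If $D\subseteq F$, $B\subseteq E\in\X$ and $E\cup hE\subseteq W$, then $\cl(ED)\subseteq F$.
\item If $D$ is not linear, $B\cup hB\subseteq W$ and $F$ contains a generic suborbit of $D$, then $D\subseteq F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x\in\cl(Ey)$, where $y$ is a finite tuple from $D$. By Existence we may assume that $y\ind_{Ex}W,hx$. Then $hx\in\cl(hE,hy)\subseteq\cl(Wy)$ and $hx\ind_{Wx}y$. So $hx\in\cl(Wx)$.

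(2) Use the same argument with $E=B$, taking $y$ from Proposition \ref{span}.
\end{proof}

In particular, if $D_1\preceq D$ are regular orbits of the same rank, then any automorphism bounded on $D$ is bounded on $D_1$.

\subsection{Normal subgroups}

In this subsection we assume that $D$ is anchored, and that either $M$ is stable or $D$ is not linear. Then $D\sim D'$ for every generic suborbit $D'$ over any $E$. In the stable case this is because $D\setminus D'\subseteq\cl(E)$, and otherwise it follows from Proposition \ref{span}.

\begin{lemma}\label{conj}
We have $vD\sim D$ for all $v\in G$.
\end{lemma}

\begin{proof}
The set $H=\{v\in G:vD\sim D\}$ is a subgroup containing $G_B$. Let $a,c$ witness that $D$ is anchored. Take $n$ independent conjugates $B_ia_i$ of $Ba$ over $\acl(c)$, with corresponding orbits $D_i$, and put $C=B_1\dots B_n$. Then $B_1,\dots,B_n,c$ are independent, $a_i\ind_{B_i}C$ and $a_i\nind_Cc$.

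By (F4), for large $n$ the $a_i$ are dependent over $C$. Take two members $a_i,a_j$ of a minimal dependent subfamily, and let $E$ be generated by $C$ and its other members. Then $\orb(a_i/E)$ is a generic suborbit of $D_i$ contained in $\cl(ED_j)$, and symmetrically. So $D_i\sim D_j$. Hence $H$ contains some $u$ with $uB\ind B$.

Suppose $vB\ind B$, and let $b$ enumerate $B$. By Amalgamation there is $w\in G$ with $wb\in\orb(ub/B)\cap\orb(vub/vB)$. Both $w$ and $v^{-1}w$ lie in $G_BuG_B$, so $v\in H$. For arbitrary $v$, choose $v'$ with $v'B\ind B,vB$. Then $v'$ and $v'^{-1}v$ lie in $H$.
\end{proof}

\begin{proposition}\label{normal}
The elements of $G$ which are bounded on $D$ form a normal subgroup $N_D$.
\end{proposition}

\begin{proof}
By Lemma \ref{conj}, an element bounded on one translate of $D$ is bounded on all of them. So $N_D$ is invariant under conjugation. If $g,h\in N_D$, then $h$ is bounded on $gD$, so $hg\in N_D$.

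For inverses, suppose $ga\in\cl(Wa)$ for all $a\in D$, where $W\supseteq B\cup gB$. For each $a\in D$, either $ga\in\cl(W)$, so that $a\in\cl(g^{-1}W)$, or additivity of $d$ gives $a\in\cl(W,ga)$. Thus $g^{-1}$ is bounded on $gD$, and hence on $D$.
\end{proof}

\begin{lemma}\label{cap}
Under the hypothesis of Theorem \ref{B}, for all $f,g\in G$ there is $h\in G$ with $\beta(fg^h)=\beta(f)\cap\beta(g)$.
\end{lemma}

\begin{proof}
If $g\in N_D$, then $fg^h\in N_D$ exactly when $f\in N_D$. So it suffices to meet countably many requirements: for each $D\in\R\setminus\beta(g)$ and $W\in\X$, some $a\in D$ should satisfy $fg^ha\notin\cl(Wa)$.

We build $h$ by back-and-forth. Suppose that we have a current $h\in G$ whose values on $X\in\X$ are to be kept, and that $X$ contains the base of $D$. As $g^h\notin N_D$, it is unbounded on any generic suborbit of $D$ over $X$. So there is $a\in D$ such that $y=g^ha\notin\cl(Xa)$. Choose $u\in G_{Xa}$ with $u^{-1}y\ind_{Xa}f^{-1}(Wa)$. Then $fg^{hu}a=fu^{-1}y\notin\cl(Wa)$. Replace $h$ by $hu$, and add $a$ and $u^{-1}y$ to $X$. Between these steps, enlarge $X$ so that $X$ and $hX$ exhaust $M^{eq}$.
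\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
A generically free $k\in G$ can be built by back-and-forth. Indeed, given a partial map $k:X\to Y$ and $a\ind A$ with $A\subseteq X$, choose $a'\in\orb(a/A)$ with $a'\ind XY$, and extend $k$ so that $ka'\ind XYa'$. By Proposition \ref{unb}, $\beta(k)=\emptyset$.

(1) By Proposition \ref{normal}, each $N_\U$ is a normal subgroup, and it omits $k$. Let $N$ be a proper normal subgroup. The sets $\beta(g)$, for $g\in N$, are non-empty by Theorem \ref{A}. They are closed under finite intersections by Lemma \ref{cap}. If $\U$ is an ultrafilter containing them, then $N\le N_\U$.

(2) Let $N$ be a maximal normal subgroup and $g\notin N$. Write $k=fw$, where $f\in N$ and $w$ is a product of conjugates of $g^{\pm1}$. Then $\beta(f)\cap\beta(g)\subseteq\beta(k)=\emptyset$. By Lemma \ref{cap}, Theorem \ref{A} applies to some $fg^h$. The image of this element in $G/N$ is conjugate to that of $g$.
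\end{proof}

We shall also need to replace $D$ by a $G$-invariant set. The construction is the usual one of an internal quotient.

\begin{lemma}\label{P}
There are a $G$-orbit $P$ and $E\supseteq B$ in $\X$ such that:
\begin{enumerate}
\item $\omega^\alpha\le\SU(x)<\omega^{\alpha+1}$ for $x\in P$, where $\omega^\alpha$ is the rank of $D$;
\item every $x\in P$ with $x\ind E$ lies in $\cl(ED)$;
\item $P\preceq D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a,c$ witness that $D$ is anchored. Let $x$ be interalgebraic with $\Cb(Ba/c)$ and let $P$ be its orbit. As $a\nind_Bx$, we have $x\notin\cl(\emptyset)$. By (F3), $x$ is algebraic over finitely many terms $B_ia_i$ of a Morley sequence over $\acl(c)$. It is independent from $C=B_1\dots B_n$. This gives (1).

By Lemma \ref{conj}, $\orb(x/C)\preceq D$, and the same is true of its translates. So we may assume that $C\ind B$ and choose $E_0\supseteq BC$ such that
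\[\orb(x/C)\subseteq S:=P\cap\cl(E_0D).\]
By supersimplicity, $E_0\ind_{BDY}S$ for some finite $Y\subseteq S$. Hence $S\subseteq\cl(BDY)$.

Suppose (2) fails for every $E$. Then there are $x_1,x_2,\ldots\in P$ with $x_i\ind Bx_{<i}$ and $x_i\notin\cl(BDx_{<i})$. For any $t$, Amalgamation applied to an enumeration of $C$ gives $u\in G_B$ with $ux_1,\dots,ux_t\in\orb(x/C)$. As $u$ preserves $D$, we obtain
\[t\le d(ux_1,\dots,ux_t/BD)\le d(Y/\emptyset).\]
This is impossible for large $t$, so (2) holds for some $E$.

For (3), take sufficiently many independent translates of $E$. By (F4), every $x\in P$ is independent from one of them. Now use (2) and Lemma \ref{conj}.
\end{proof}

\subsection{Rigidity}

Bounded automorphisms of vector spaces are plentiful. By contrast, they are known to be scarce in fields \cite{K,L} and in Hrushovski constructions \cite{EGT}. The following shows that non-linearity alone forces rigidity.

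\begin{proposition}\label{rigid}
Suppose $D$ is anchored and not linear, and $g\in N_D$. Then there is $E\in\X$ such that $[g,u]y\in\cl(By)$ for all $u\in G_E$ and $y\in D$.
\end{proposition}

\begin{proof}
Let $W\supseteq B$ witness that both $g$ and $g^{-1}$ are bounded on $D$, and put $V=\acl(W,g^{-1}W)$. Take a plane curve $(a,b,c)$ with $d(c/B)\ge2$ and $abc\ind_BV$. Let $E=\acl(W,c,gB,gc)$, let $u\in G_E$, and put $h=[g,u]$.

Then $h$ fixes $Bc$ pointwise. For $y\in D$ we have $u^{-1}guy\in\cl(Wy)$, and applying $g^{-1}$ gives $hy\in\cl(Vy)$.

Put $p=ab$. Take $c'\in\orb(c/V,p,hp)$ independent from $c$ over $V,p,hp$. As $hp\in\cl(Vp)$, we have
\[d(c'/V,p,hp,c)=d(c/V,p,hp)=d(c/Bp)\ge1.\]
So (\ref{meet}), applied to the plane curve $(ha,hb,c)$, gives $hp\in\cl(Bcc')$. Also
\[d(cc'/B,p,hp)\ge 2\,d(c/Bp)\ge d(cc'/Bp).\]
By additivity, $d(hp/Bp)=d(hp/Bpcc')=0$. Hence
\[ha\in\cl(Bab)\cap\cl(Va)=\cl(Ba).\]
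This argument applies to every pair in $\orb(ab/Vc)$. So $hy\in\cl(By)$ for all $y$ in the generic suborbit $\orb(a/Vc)$. Now apply Lemma \ref{transfer}(2), with $B$ in the role of $W$.
\end{proof}

\begin{corollary}\label{kernel}
Suppose $D$ is anchored and not linear. There is a normal subgroup $K$ of $G$, not dense in $G$, such that for each $g\in N_D$ there is $E\in\X$ with $[g,u]\in K$ for all $u\in G_E$.
\end{corollary}

\begin{proof}
Take $P$ from Lemma \ref{P} and let $K=\{h\in G:hx\in\cl(x)\text{ for all }x\in P\}$. By additivity, $hx\in\cl(x)$ implies $\cl(hx)=\cl(x)$, so $K$ is a normal subgroup. No element of $K$ takes $x\in P$ to an independent conjugate, so $K$ is not dense.

Let $w$ be the bound in (F4) for an element of $P$. Take translates $(E_i,D_i)$, for $1\le i\le 2w+2$, of the pair $(E,D)$ in Lemma \ref{P}, with the $E_i$ independent. Any $g\in N_D$ is bounded on each $D_i$. So by Proposition \ref{rigid}, whenever $u$ fixes a sufficiently large member of $\X$, the element $h=[g,u]$ fixes each $E_i$ pointwise and satisfies $hy\in\cl(E_iy)$ for $y\in D_i$.

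Let $x\in P$. By (F4) there are $i\ne j$ with $x\ind E_iE_j$. Lemmas \ref{P}(2) and \ref{transfer}(1) give $hx\in\cl(E_ix)\cap\cl(E_jx)=\cl(x)$. Thus $h\in K$.
\end{proof}

\section{Further applications}

\subsection{Topologically simple groups}

\begin{proof}[Proof of Theorem \ref{C}]
As $M$ is infinite, (F6) shows that $\R\neq\emptyset$.

(1) Let $D\in\R$ have rank $\omega^\alpha$, take $P$ from Lemma \ref{P}, and put $C=\acl(P)$. We claim that $C=M^{eq}$.

For $A\in\X$, the algebraic closure of $\Cb(A/C)$ is a $G_A$-invariant member of $\X$, so it lies in $A$ by Existence. Thus $A\ind_{A\cap C}C$ and $A\cap C\in\X$. By stationarity, if an elementary map $\tau:A\to A'$ fixes $A\cap C$ pointwise, then $\tau\cup\mathrm{id}_C$ is elementary. So $\tau$ extends to a map of the same kind on any larger member of $\X$, and by back-and-forth to an element of $G_C$. If $A\not\subseteq C$, we can choose $\tau\ne\mathrm{id}$. But $G_C$ is a proper closed normal subgroup of $G$, hence trivial. This proves the claim.

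It follows that all elements have rank below $\omega^{\alpha+1}$ and that $M^{eq}\preceq D$. As $D$ was arbitrary, all anchored orbits have the same rank and are equivalent under $\sim$. So the groups $N_D$ coincide, and Theorem \ref{B} applies.

(2) If $g$ commutes with $G_E$, then $ga\in\acl(Ea)$ for all $a$. So $Q\le N_D$ for $D\in\R$, and $Q$ is proper. Conversely, suppose $g$ is bounded on some $D\in\R$. The group $K$ of Corollary \ref{kernel} is normal and not dense, hence trivial. So $g\in Q$. Thus Theorem \ref{A} applies to every element outside $Q$.

(3) Suppose $Q\ne1$, so that $Q$ is dense. Let $D\in\R$ be an orbit over $B$. It has rank 1 and is not locally modular. By Zilber's theorem, a minimal type whose pregeometry is locally finite is locally modular (see Chapter 2 of \cite{P}). So there is a finite $X\subseteq D$ with $D\cap\acl(BX)$ infinite. By density, there are $g\in Q$ and a finite $Y\subseteq D$ with $gB=B$ and $d(gY/BY)>2|X|$.

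Suppose $g$ commutes with $G_E$, where $E\supseteq B$, and let $D'$ be the generic suborbit of $D$ over $E$. Then $\Gamma=\{(y,gy):y\in D'\}$ is a $G_E$-orbit of rank 1. We may take $X\ind_BE$. Then infinitely many points of $\Gamma$ lie in $Z=\acl(B,X,gX)$.

For $u\in G_Z$, the set $\Gamma\cap u\Gamma$ is therefore infinite, so the corresponding minimal types are parallel. Hence the canonical base of $\Gamma$ lies in $Z$, and $gy\in\acl(Zy)$ for all $y\in D'$. By Lemma \ref{transfer}(2), this holds for all $y\in D$. So $d(gY/BY)\le d(Z/B)\le2|X|$, a contradiction.
\end{proof}

\subsection{Examples}

\begin{example}\label{uni}
Suppose $M$ is the countable saturated model of an uncountably categorical theory. All regular orbits have rank 1 and any two are non-orthogonal, so they are equivalent under $\sim$. The bounded automorphisms therefore form the largest proper normal subgroup of $G$, and the quotient is simple. This removes almost strong minimality from Lascar's theorem.

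More generally, suppose $M$ is $\omega$-stable and the regular types non-orthogonal to $\emptyset$ fall into $n<\omega$ non-orthogonality classes. There are then at most $n$ groups $N_D$, and each $N_\U$ is one of them. So $G$ has at most $n$ maximal normal subgroups.
\end{example}

\begin{example}
Suppose $M$ is $\aleph_0$-categorical of SU-rank 1, that $\acl(X)\cap M=X$ for all $X\subseteq M$, and that $G$ is transitive on $M$. Then either $G=\Sym(M)$ or $G$ is simple. No stationary independence relation is assumed.

Indeed, suppose $G\ne\Sym(M)$. Then there are a tuple $e$ of distinct points, and points $z,z'$ outside it, such that $ez$ and $ez'$ lie in different $G$-orbits. Suppose $g\ne1$ is bounded on a regular orbit. Over further parameters, a generic element of this orbit is interalgebraic with a point of $M$. So $g$ fixes pointwise some infinite $G_E$-orbit $D'\subseteq M$.

Distinct points are independent, so by Amalgamation $D'$ contains a conjugate of $e$ independent from $E$. If $g$ has infinite support, choose $y\neq gy$ with both points outside $E$. Amalgamation gives a tuple $e'$ from $D'$ such that $(e',y)$ and $(e',gy)$ are conjugate to $ez$ and $ez'$ respectively. This is impossible, as $g$ fixes $e'$. If $g$ has finite support, take any $y\ne gy$ and find such a tuple $e'$ outside the support. So Theorem \ref{A} applies to every $g\ne1$.
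\end{example}

\subsection{Concluding remarks}

We do not know whether $Q$ can be non-trivial in Theorem \ref{C}(2). Nor do we know whether Theorem \ref{B} holds for unstable structures with linear orbits. The difficulty there is to pass from boundedness on one generic suborbit to boundedness on the others.

Our results concern the whole group $G$. The simple groups obtained from the ab initio construction in \cite{EGT} are closed normal subgroups of such a group, and it would be useful to have a version of Theorem \ref{A} for all closed normal subgroups.

\begin{thebibliography}{99}

\bibitem{BSWY} T. Bernert, R. Sullivan, J. Winkel and S. Yang, Determining the normal subgroups of the automorphism groups of ultrahomogeneous structures via stabilisers, arXiv:2603.27890.

\bibitem{BCHM} T. Blossier, Z. Chatzidakis, C. Hardouin and A. Martin-Pizarro, Simplicity of the automorphism group of fields with operators, arXiv preprint, 2022.

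\bibitem{BPW} S. Buechler, A. Pillay and F. Wagner, Supersimple theories, J. Amer. Math. Soc. 14 (2001), 109--124.

\bibitem{EGT} D. M. Evans, Z. Ghadernezhad and K. Tent, Simplicity of the automorphism groups of some Hrushovski constructions, Ann. Pure Appl. Logic 167 (2016), 22--48.

\bibitem{EHKLZ} D. M. Evans, J. Hubi\v{c}ka, M. Kone\v{c}n\'y, Y. Li and M. Ziegler, Simplicity of the automorphism groups of generalised metric spaces, arXiv:1907.13204.

\bibitem{K} R. Konnerth, Automorphism groups of differentially closed fields, Ann. Pure Appl. Logic 118 (2002), 1--60.

\bibitem{L} D. Lascar, Les automorphismes d'un ensemble fortement minimal, J. Symbolic Logic 57 (1992), 238--251.

\bibitem{MT} D. Macpherson and K. Tent, Simplicity of some automorphism groups, J. Algebra 342 (2011), 40--52.

\bibitem{P} A. Pillay, \emph{Geometric Stability Theory}, Oxford University Press, 1996.

\bibitem{TZ} K. Tent and M. Ziegler, On the isometry group of the Urysohn space, J. London Math. Soc. 87 (2013), 289--303.

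\bibitem{W} F. O. Wagner, \emph{Simple Theories}, Kluwer, Dordrecht, 2000.

\end{thebibliography}

\end{document}
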